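\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\cone}{\mathcal{C}}

\title[No-shadowing by a cone at the singularity]{No-shadowing for singular hyperbolic sets\\ by a cone at the singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C10, 37C50, 37D30}
\keywords{Shadowing property, singular hyperbolicity, homoclinic orbit, invariant cone}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of X. Wen and L. Wen that a nontrivial singular hyperbolic chain transitive set with the intrinsic shadowing property contains no singularity. The strong stable manifolds of the original proof are replaced by one constant cone in a chart at the singularity.
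\end{abstract}

\maketitle

\section{Introduction}

Pseudo orbits of a hyperbolic set are always shadowed by true orbits. For the geometric Lorenz attractor this fails, as Komuro \cite{Kom} discovered. X. Wen and L. Wen \cite{WW} showed that the failure is a general feature of the singular hyperbolic sets of Morales, Pacifico and Pujals \cite{MPP}, and that the singularity is responsible for it. In this article we prove their theorem by an elementary estimate near the singularity.

Let $X$ be a $C^1$ vector field on a compact Riemannian manifold $M$ without boundary, with flow $\varphi_t$ and tangent flow $\Phi_t=D\varphi_t$. A compact invariant set $\Lambda$ is \emph{positively singular hyperbolic} if its singularities are hyperbolic and there are $\Phi_t$ invariant subbundles with $T_\Lambda M=E^{ss}\oplus E^{cu}$ and constants $C>1$, $\lambda>0$ such that, for $x\in\Lambda$ and $t\geq0$,
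\begin{enumerate}
\item[(i)] $\|\Phi_t|_{E^{ss}(x)}\|\cdot\|\Phi_{-t}|_{E^{cu}(\varphi_t(x))}\|\leq Ce^{-\lambda t}$;
\item[(ii)] $\|\Phi_t|_{E^{ss}(x)}\|\leq Ce^{-\lambda t}$;
\item[(iii)] $\|\wedge^2\Phi_{-t}|_{E^{cu}(x)}\|\leq Ce^{-\lambda t}$.
\end{enumerate}
Like every dominated splitting, $E^{ss}\oplus E^{cu}$ is continuous \cite[Appendix B]{BDV}. The set is \emph{singular hyperbolic} if it is positively singular hyperbolic for $X$ or for $-X$.

A \emph{$\delta$-pseudo orbit in $\Lambda$} is a finite or infinite sequence $(x_i,t_i)$ with $x_i\in\Lambda$, $t_i\geq1$ and $d(\varphi_{t_i}(x_i),x_{i+1})<\delta$. Put $s_0=0$ and $s_{i+1}=s_i+t_i$. A point $z\in M$ \emph{$\varepsilon$-shadows} the sequence if, for some increasing homeomorphism $\theta:\mathbb R\to\mathbb R$,
$$d(\varphi_{t-s_i}(x_i),\varphi_{\theta(t)}(z))<\varepsilon\quad\text{whenever } t\in[s_i,s_{i+1}].$$
The set $\Lambda$ has the \emph{shadowing property} if each $\varepsilon>0$ admits a $\delta>0$ for which all $\delta$-pseudo orbits in $\Lambda$ are $\varepsilon$-shadowed. The property is \emph{intrinsic} if $z$ can always be taken in $\Lambda$. We call $\Lambda$ \emph{chain transitive} if any point of $\Lambda$ can be joined to any other by a $\delta$-pseudo orbit in $\Lambda$ for every $\delta>0$, and \emph{nontrivial} if it is not a single orbit.

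\begin{TheoremA}[Wen--Wen \cite{WW}]
A nontrivial singular hyperbolic chain transitive set with the intrinsic shadowing property contains no singularity.
\end{TheoremA}

Several related results have appeared since. Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} dispense with the splitting when the singularity has a one-dimensional stable or unstable manifold. Hyperbolicity of the singularity alone is not enough, by an example of Murakami \cite{Mur} on the four-sphere. For recent work on shadowing in the presence of singularities, see \cite{JOR}.

Our proof keeps the plan of \cite{WW}. Shadowing produces a homoclinic orbit $\gamma$ of the singularity $\sigma$, and then other orbits of $W^s(\sigma)$ near $\gamma$, which backward expansion drives away from the set. In \cite{WW} the last step uses the family of strong stable manifolds over the set, its coherence, a proof that the leaves through different points of $\gamma$ are disjoint, and invariance of domain. None of these is needed here. We compare orbits at a point $q\in\gamma$ whose whole past lies near $\sigma$. A small section of $W^s(\sigma)$ through $q$ lies in a constant cone with vertex $q$. A fixed backward iterate at least doubles the chords in this cone, and so pushes every other point of the section into a region that the set does not meet. The only invariant manifolds we use are $W^s(\sigma)$ and $W^u(\sigma)$. Moreover, a single shadowing lemma serves both steps of the plan, and it does not require finding stable and unstable branches of $\sigma$ in the set beforehand.

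Some ingredients have earlier sources. Lemma \ref{tangent} corresponds to \cite[Lemmas 2.2 and 2.3]{WW}, and Lemma \ref{conelemma}(a) is a cone version of the known fact that the strong stable manifold of $\sigma$ meets the set only at $\sigma$ (see \cite{MPP} and \cite[Lemma 2.6]{WW}). Studying the chords of a partially hyperbolic set through cones is an idea used by Bonatti and Crovisier \cite{BC} to construct center manifolds. Lemma \ref{shadow} is a variant of the constructions of homoclinic orbits in \cite{WW,ALRS}. All of these lemmas are proved below.

The argument also shows that a singular hyperbolic homoclinic loop fails the shadowing property even when the shadowing point may lie anywhere in $M$ (Proposition \ref{noloop}). This is \cite[Proposition 2.8]{WW}, to which the results of that paper on star flows and multisingular hyperbolic sets are reduced. We do not repeat those reductions.

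\section{The Proof of Theorem A}

If $(x_i,t_i)$ is a $\delta$-pseudo orbit of $X$, then $(\varphi_{t_{-i}}(x_{-i}),t_{-i})$ is a $\delta$-pseudo orbit of $-X$ that runs through the same arcs backwards. Hence chain transitivity and both shadowing properties survive time reversal. We may therefore assume throughout that $\Lambda$ is positively singular hyperbolic. Let $\sigma\in\Lambda$ be a singularity. A \emph{homoclinic orbit} of $\sigma$ is an orbit in $(W^s(\sigma)\cap W^u(\sigma))\setminus\{\sigma\}$.

We use the stable manifold theorem for a hyperbolic singularity (see \cite{KH}) in the following form. The set $W^s(\sigma)$ is an injectively immersed $C^1$ manifold, and
\begin{equation}\label{TWs}
T_xW^s(\sigma)=\{v\in T_xM:\ \|\Phi_t(v)\|\to0\text{ as }t\to+\infty\}.
\end{equation}
There is $\varepsilon_0>0$ such that, for $0<\varepsilon\leq\varepsilon_0$, the set
$$W^s_{\varepsilon}(\sigma)=\{x:\ d(\varphi_t(x),\sigma)\leq\varepsilon\text{ for all }t\geq0\}$$
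lies in a compact disk of $W^s(\sigma)$. In particular, $M$ and $W^s(\sigma)$ induce the same topology on it. The same statements hold for $W^u(\sigma)$, with time reversed.

\begin{Lemma}\label{tangent}
We have $X(x)\in E^{cu}(x)$ for all $x\in\Lambda$. If $x\in\Lambda\cap W^s(\sigma)$ and $x\neq\sigma$, then $T_xW^s(\sigma)=E^{ss}(x)\oplus\langle X(x)\rangle$.
\end{Lemma}

\begin{proof}
The component $X^{ss}$ of $X$ in $E^{ss}$ is bounded on $\Lambda$, and $X^{ss}(x)=\Phi_t(X^{ss}(\varphi_{-t}(x)))$. Letting $t\to+\infty$ in (ii) gives $X^{ss}=0$.

By (ii) and \eqref{TWs}, $T_xW^s(\sigma)$ contains $E^{ss}(x)$. So it equals $E^{ss}(x)\oplus F$, where $F=T_xW^s(\sigma)\cap E^{cu}(x)$ contains $X(x)\neq0$. For $u,v\in F$, (iii) and \eqref{TWs} give $\|u\wedge v\|\leq Ce^{-\lambda t}\|\Phi_t(u)\|\,\|\Phi_t(v)\|\to0$. Thus $F$ is a line.
\end{proof}

Use $\exp_\sigma$ to identify a neighborhood of $\sigma$ with a neighborhood of $0$ in $T_\sigma M=E^{ss}(\sigma)\oplus E^{cu}(\sigma)$. For $w=w^{ss}+w^{cu}$ in this space put $|w|=\max\{\|w^{ss}\|,\|w^{cu}\|\}$, and let
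$$B_r=\{w:|w|\leq r\},\qquad \cone=\{w:\|w^{cu}\|\leq\|w^{ss}\|\}.$$
Fix $T>0$ with $Ce^{-\lambda T}\leq1/3$, and write $f=\varphi_{-T}$.

\begin{Lemma}\label{conelemma}
For $R>0$ small enough:
\begin{enumerate}
\item[(a)] $\Lambda\cap\cone\cap B_R=\{0\}$;
\item[(b)] if $a,b\in B_R$ and $a-b\in\cone$, then $f(a)-f(b)\in\cone$ and $|f(a)-f(b)|\geq2|a-b|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume $E^{ss}(\sigma)\neq\{0\}$, since otherwise $\cone=\{0\}$.

(a) Suppose that nonzero points $w_n\in\Lambda\cap\cone$ tend to $0$. Passing to a subsequence, $w_n/|w_n|\to v\in\cone\setminus\{0\}$. Then $X(w_n)/|w_n|\to Av$, where $A=DX(\sigma)$. Lemma \ref{tangent} and the continuity of $E^{cu}$ give $Av\in E^{cu}(\sigma)$. Now $A$ is invertible because $\sigma$ is hyperbolic, and it preserves $E^{cu}(\sigma)$ because $e^{tA}=\Phi_t|_{T_\sigma M}$ does. Hence $v\in E^{cu}(\sigma)\cap\cone=\{0\}$, a contradiction.

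(b) Let $L=Df(0)$ and $m=\|\Phi_T|_{E^{ss}(\sigma)}\|^{-1}$. Then $L$ expands every vector of $E^{ss}(\sigma)$ by a factor at least $m$. By (ii), $m\geq3$, and by (i), $\|L|_{E^{cu}(\sigma)}\|\leq m/3$. Put $w=a-b$ and $w'=f(a)-f(b)$. As $f$ is $C^1$, we have $|w'-Lw|\leq|w|$ if $R$ is small. Since $|w|=\|w^{ss}\|$,
$$\|(w')^{ss}\|\geq(m-1)|w|\geq(m/3+1)|w|\geq\|(w')^{cu}\|.$$
So $w'\in\cone$ and $|w'|\geq(m-1)|w|\geq2|w|$.
\end{proof}

The next proposition is the main step. It says that a homoclinic orbit is isolated among the orbits of $W^s(\sigma)$ that stay near $\Lambda$.

\begin{Proposition}\label{isolated}
Let $\gamma\subset\Lambda$ be a homoclinic orbit of $\sigma$. There are a neighborhood $U$ of $\Lambda$ in $M$ and a neighborhood $V$ of $\gamma$ in the manifold $W^s(\sigma)$ such that $z\in V$ and $\Orb(z)\subset U$ imply $z\in\gamma$.
\end{Proposition}

\begin{proof}
Take $R$ from Lemma \ref{conelemma}, and $0<r\leq R/2$ with $f(B_{2r})\subset B_{R/2}$. The compact set
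$$K=\{w\in\cone:\ r\leq|w|\leq R\}$$
misses $\Lambda$ by Lemma \ref{conelemma}(a). Choose $0<\rho\leq r$ such that $K+B_\rho$ lies in the chart and still misses $\Lambda$. Let $U=M\setminus(K+B_\rho)$.

Since $\gamma\subset W^u(\sigma)$ and $E^{ss}$ is continuous, there is $q\in\gamma$ such that $f^k(q)\in B_\rho$ for all $k\geq0$ and $E^{ss}(q)\setminus\{0\}$ lies in the interior of $\cone$. By Lemma \ref{tangent} we can take a $C^1$ disk $D\subset W^s(\sigma)$ centered at $q$ with $T_qD=E^{ss}(q)$. Any such disk will do, provided it is so small that
$$a-q\in\cone\cap B_r\quad\text{for all }a\in D.$$
Again by Lemma \ref{tangent}, the map $(t,a)\mapsto\varphi_t(a)$ from $\mathbb R\times D$ to $W^s(\sigma)$ has invertible derivative at $(0,q)$. Its image $V$ is therefore a neighborhood of $q$ in $W^s(\sigma)$ and, being invariant, a neighborhood of $\gamma$.

It remains to show that the orbit of every $a\in D\setminus\{q\}$ leaves $U$. Consider the chords $w_k=f^k(a)-f^k(q)$. As long as $w_k\in\cone\cap B_r$, both $f^k(a)$ and $f^k(q)$ lie in $B_{2r}$. Lemma \ref{conelemma}(b) and the choice of $r$ then give
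$$w_{k+1}\in\cone,\qquad 2|w_k|\leq|w_{k+1}|\leq R.$$
Since $w_0\neq0$, there is a first $k$ with $|w_k|>r$, and for this $k$ we have $w_k\in K$. Thus $f^k(a)=w_k+f^k(q)\in K+B_\rho$.
\end{proof}

Now we bring in shadowing.

\begin{Lemma}\label{shadow}
Assume that $\Lambda$ is chain transitive and has the shadowing property. Let $x\in\Lambda\cap W^s_{\varepsilon_0/2}(\sigma)$ and $y\in\Lambda$. Then there are $z_n\in W^s_{\varepsilon_0}(\sigma)\cap W^u(\sigma)$ and $\tau_n\geq0$ such that
$$z_n\to x,\qquad\varphi_{-\tau_n}(z_n)\to y,\qquad\sup_{t\in\mathbb R}d(\varphi_t(z_n),\Lambda)\to0.$$
If the shadowing is intrinsic, the points $z_n$ can be taken in $\Lambda$.
\end{Lemma}

\begin{proof}
Let $\delta$ correspond to $\varepsilon=\varepsilon_0/(2n)$ in the shadowing property. By chain transitivity there is a $\delta$-pseudo orbit $(x_i,t_i)_{i\in\mathbb Z}$ in $\Lambda$ that rests at $\sigma$ for $i\leq0$, passes through $x_j=y$ and $x_k=x$ with $0\leq j\leq k$, and from then on follows the positive orbit of $x$ without jumps. Let $z$ $\varepsilon$-shadow it with reparametrization $\theta$, where $z\in\Lambda$ in the intrinsic case. Put
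$$z_n=\varphi_{\theta(s_k)}(z),\qquad\tau_n=\theta(s_k)-\theta(s_j)\geq0.$$
Then $d(z_n,x)<\varepsilon$ and $d(\varphi_{-\tau_n}(z_n),y)<\varepsilon$. Because $\theta$ is an increasing homeomorphism of $\mathbb R$, the whole orbit of $z_n$ stays within $\varepsilon$ of $\Lambda$, its positive half stays within $\varepsilon_0/2+\varepsilon\leq\varepsilon_0$ of $\sigma$, and its distant past stays within $\varepsilon$ of $\sigma$. So $z_n\in W^s_{\varepsilon_0}(\sigma)\cap W^u(\sigma)$.
\end{proof}

\begin{Proposition}\label{noloop}
If $\Lambda$ is chain transitive and contains a homoclinic orbit $\gamma$ of $\sigma$, then $\Lambda$ does not have the shadowing property.
\end{Proposition}

\begin{proof}
Suppose it does. Apply Lemma \ref{shadow} to a point $x\in\gamma\cap W^s_{\varepsilon_0/2}(\sigma)$ and to $y=\varphi_1(x)$. The points $z_n$ lie in $W^s_{\varepsilon_0}(\sigma)$, so they converge to $x$ in the manifold $W^s(\sigma)$. By Proposition \ref{isolated}, for large $n$ they lie on $\gamma$, say $z_n=\varphi_{u_n}(x)$.

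The map $t\mapsto\varphi_t(x)$ is continuous and injective, and tends to $\sigma\notin\gamma$ as $|t|\to\infty$. Hence it is a homeomorphism of $\mathbb R$ onto $\gamma\subset M$. From $z_n\to x$ and $\varphi_{-\tau_n}(z_n)\to\varphi_1(x)$ we get $u_n\to0$ and $u_n-\tau_n\to1$. This is impossible, since $\tau_n\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Lambda$ be as in the theorem, and suppose it contains a singularity $\sigma$. As $\Lambda$ is nontrivial, we can apply Lemma \ref{shadow} with $x=\sigma$ and some $y\in\Lambda\setminus\{\sigma\}$. We obtain points $z_n\in\Lambda\cap W^s(\sigma)\cap W^u(\sigma)$, and $z_n\neq\sigma$ for large $n$ because $\varphi_{-\tau_n}(z_n)\to y$. Thus $\Lambda$ contains a homoclinic orbit of $\sigma$, which Proposition \ref{noloop} forbids.
\end{proof}

\end{document}
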